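\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\J}{\mathscr J}
\newcommand{\R}{\mathscr R}
\newcommand{\Sep}{\textup{\textsf{Sep}}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\pfstep}[1]{\medskip\noindent\textbf{Step #1.}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm,itemsep=1mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Congruence lattices of nil extensions\\ and the existence of T2R semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

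\begin{document}
\maketitle

\begin{abstract}
\noindent
A $\Delta$-semigroup is a semigroup whose congruences form a chain. The classifications of exponential and weakly exponential $\Delta$-semigroups, due to Trotter (1976) and Nagy (1990), include two dual families, T2R and T2L, whose existence has remained an open problem. We show that both families are non-empty. In fact, every nil semigroup embeds in a T2R semigroup, and there are continuum many countable exponential T2R semigroups. The proof isolates a separation property under which the congruence lattice of a nil extension is a stack of intervals, and then shows that every nil extension can be enlarged so as to have this property. We also determine which finite simple semigroups occur as the complement of a non-zero nil ideal in a $\Delta$-semigroup.

\medskip\noindent
\emph{Keywords}: Semigroups; congruences; lattices; chains of ideals; $\Delta$-semigroups; nil semigroups; exponential semigroups; embeddings.

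\medskip\noindent
MSC: 20M10 (primary), 08A30, 20M12, 20M20.
\end{abstract}

\section{Introduction}\label{sect:intro}

The congruences on a semigroup $S$ form a lattice $\Cong(S)$, and one may ask how the shape of this lattice constrains $S$. The simplest shape is a chain, and a semigroup whose congruences form a chain is called a \emph{$\Delta$-semigroup}. Cyclic groups of prime power order are examples, and by a theorem of Mal'cev \cite{Malcev} so are the finite full transformation monoids.

The commutative $\Delta$-semigroups were determined in 1969 by Schein \cite{Schein} and Tamura \cite{Tamura}. Trotter \cite{Trotter} went on to the \emph{exponential} semigroups, which are those satisfying $(xy)^n=x^ny^n$ for all $n\geq1$, and Nagy \cite{Nagy1990} to the wider class of weakly exponential semigroups; see also \cite{NagyBook}. Besides certain groups, small bands and nil semigroups, their lists contain the $\Delta$-semigroups that are disjoint unions $N\cup T$ of a non-zero nil ideal $N$ and a subsemigroup $T$ of one of three kinds. Such a $\Delta$-semigroup is called
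\begin{itemize}
\item a \emph{T1 semigroup} if $T$ is trivial,
\item a \emph{T2R semigroup} if $T$ is a two-element right zero semigroup,
\item a \emph{T2L semigroup} if $T$ is a two-element left zero semigroup.
\end{itemize}

T1 semigroups are easy to find. The other two families are on the lists only because they could not be excluded. Nagy \cite{Nagy1990} characterised their members by a list of conditions, without deciding whether these can be met. None occurs among the permutative $\Delta$-semigroups, which were classified by Nagy and Jones \cite{NJ}. Further necessary conditions were found in \cite{Nagy2013}, which is devoted to the question: \emph{does there exist a T2R (equivalently, a T2L) semigroup?} As far as we know, that is where the problem stands. Here we answer it in the affirmative. Some of our examples are exponential, so both families really occur in Trotter's list as well as in Nagy's.

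Our method comes from the work of East and Ru\v{s}kuc \cite[Sections 3 and 4]{ER} on categories and monoids of transformations, diagrams and matrices. They consider a chain of ideals with certain \emph{separation properties}, which say that a pair of distinct elements can be multiplied into a pair that collapses the ideal underneath. The congruence lattice is then a stack of small lattices, one for each $\J$-class. In \cite{ER} the semigroup is given, separation is verified, and the stack is built by induction along a chain of order type at most $\omega$. In a T2R semigroup the chain of ideals always contains a dense subchain (Proposition \ref{prop:nec}), so no such induction is available. We therefore use a form of separation that reaches all the lower $\J$-classes at once, and we treat it as a specification from which the semigroup is to be built.

The building is done by repeatedly adjoining elements $x,y$ for which the products $xsy$ take prescribed values. This device is familiar from embeddings in congruence-free semigroups; see for example \cite{Byleen,Maltcev}. Iterated extensions are likewise used to represent lattices as congruence lattices of semigroups in \cite{PR,Popovich}. What we need in addition is that $x$ and $y$ can be placed in the nil ideal, without changing its complement or raising its index.

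The paper is organised as follows. Section \ref{sect:pre} collects some facts about nil ideals. In Section \ref{sect:sep} we define the separation property, and describe the congruences of any semigroup that has it (Theorem \ref{thm:stack}). Section \ref{sect:ext} shows that separation can always be achieved by enlarging the nil ideal (Theorem \ref{thm:closure}). These two sections place no restriction on the complement of the ideal. In Section \ref{sect:T2R} we take the complement to be a right zero semigroup, and obtain our main result, Theorem \ref{thm:T2R}; we also compute the congruence lattice of a countable example. Finally, Section \ref{sect:tops} shows that no non-trivial finite group can play the part of $T$. It follows that T1, T2R and T2L are exactly the possibilities with $T$ finite and simple (Theorem \ref{thm:tops}).

We work in ZFC, and refer to \cite{Howie} for background on semigroups. Maps are written on the right. The lattice of equivalences on a set $X$ is denoted by $\Eq(X)$, and its least and greatest elements by $\Delta_X$ and $\nabla_X$.

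\section{Semigroups with nil ideals}\label{sect:pre}

This section fixes notation, and records two lemmas for later use.

\subsection{Preliminaries}

For a semigroup $S$, we write $S^1$ for the result of adjoining a new identity $1$, even if $S$ is already a monoid. For $a,b\in S^1$, we write $a\leq b$ if $a\in S^1bS^1$, and $a<b$ if $a\leq b$ but $b\nleq a$. Thus $a\mathrel\J b$ if and only if $a\leq b\leq a$.

For an ideal $I$ of $S$ we have the Rees congruence $R_I=\nabla_I\cup\Delta_S$, and $\Cong(S/I)$ is isomorphic to the interval $[R_I,\nabla_S]$. If $S$ has a zero, then $R_I\sub R_{I'}$ if and only if $I\sub I'$. So in a $\Delta$-semigroup with zero, any two elements are comparable under $\leq$.

The congruence generated by $\Omega\sub S\times S$ is denoted by $\Omega^\sharp$. Two elements are $\Omega^\sharp$-related if and only if they are joined by a finite sequence of \emph{transitions} $xpy\leftrightarrow xqy$, where $(p,q)\in\Omega$ and $x,y\in S^1$.

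\begin{defn}
A \emph{nil pair} is a pair $(S,N)$, where $S$ is a semigroup with zero, and $N$ is an ideal of $S$ all of whose elements are nilpotent. For $n\geq2$, we say $N$ has \emph{index at most $n$} if $z^n=0$ for all $z\in N$.
\end{defn}

\subsection{Two lemmas}

\begin{lemma}\label{lem:nil}
Let $(S,N)$ be a nil pair, and let $b\in S\sm\{0\}$. If $sbt\mathrel\J b$, where $s,t\in S^1$, then $s,t\notin N$. In particular, $zb<b$ and $bz<b$ for all $z\in N$.
\end{lemma}

\begin{proof}
Write $b=s'sbtt'$ with $s',t'\in S^1$. Then $b=(s's)^nb(tt')^n$ for all $n$. If $s$ or $t$ belonged to $N$, then $s's$ or $tt'$ would be nilpotent, giving $b=0$.
\end{proof}

The next lemma shows that some form of separation is forced in a $\Delta$-semigroup.

\begin{lemma}\label{lem:forced}
Let $(S,N)$ be a nil pair, where $S$ is a $\Delta$-semigroup. Let $p,q\in S\sm N$ be distinct, and let $c\in N\sm\{0\}$. Then there exist $x,y\in S^1$ such that exactly one of $c\leq xpy$ and $c\leq xqy$ holds.
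\end{lemma}

\begin{proof}
The congruence $(p,q)^\sharp$ is not contained in $R_N$, so it contains $R_N$. Hence there is a sequence of transitions from $c$ to $0$. The set $\{z\in S:c\leq z\}$ contains $c$ but not $0$, so one of these transitions leaves it.
\end{proof}

\section{Separation and stacking}\label{sect:sep}

We now introduce our counterpart of the multiplicative separation properties of \cite{ER}, and show that it determines the congruence lattice up to local data.

\begin{defn}\label{defn:sep}
A nil pair $(S,N)$ satisfies the property $\Sep(S,N)$ if the following holds. For all $a\in N$ and $b\in S^1$ with $b\nleq a$, and for every finite $F\sub S^1\sm\{b\}$, there exist $x,y\in N$ such that
\[
xby=a\qquad\text{and}\qquad xsy=0\ \text{ for all $s\in F$.}
\]
\end{defn}

For a non-zero $\J$-class $J\sub N$, let $I_J$ be the ideal of all elements strictly below those of $J$. We define
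\[
C(J)=\{\sigma\in\Eq(J): R_{I_J}\cup\sigma\in\Cong(S)\}.
\]
This is a copy of the interval $[R_{I_J},R_{I_J\cup J}]$ with its top element possibly removed. It plays the part that a lattice of normal subgroups plays in \cite{ER}.

\begin{thm}\label{thm:stack}
Let $(S,N)$ be a nil pair satisfying $\Sep(S,N)$.
\begin{enumerate}
\item The $\J$-classes of $S$ contained in $N$ form a chain.
\item The congruences on $S$ are precisely
\begin{itemize}
\item the Rees congruences $R_I$, for ideals $I$ of $S$ contained in $N$,
\item the relations $R_{I_J}\cup\sigma$, for non-zero $\J$-classes $J\sub N$ and $\sigma\in C(J)$,
\item the congruences containing $R_N$.
\end{itemize}
\item If $\Cong(S/N)$ and all the $C(J)$ are chains, then $S$ is a $\Delta$-semigroup.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $a,b\in N$ and $b\nleq a$, then $a=xby$ for some $x,y$, so $a\leq b$.

\medskip\noindent
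(ii) The listed relations are congruences. Conversely, let $\theta\in\Cong(S)$, and let $I$ be the $\theta$-class of $0$. This is an ideal, and $R_I\sub\theta$. We may assume that $N\not\sub I$. Applying $\Sep(S,N)$ with $F=\{b'\}$, we see that
\begin{equation}\label{eq:collapse}
\text{if $(b,b')\in\theta$ and $b\neq b'$, then $I$ contains every $a\in N$ with $b\nleq a$.}
\end{equation}
If $b\notin N$, then $b\nleq a$ for all $a\in N$. So by \eqref{eq:collapse} and our assumption, every non-singleton $\theta$-class lies in $N$. In particular, $I\sub N$.

If $\theta=R_I$ we are done. Otherwise, consider any $(b,b')\in\theta\sm R_I$, and let $J$ be the $\J$-class of $b$. Then $b\in N\sm I$, and \eqref{eq:collapse} gives $I_J\sub I$. Together with (i), this shows that $J$ is the least $\J$-class in $N\sm I$, and that $I=I_J$. Thus $J$ depends only on $I$. The same argument applies to $(b',b)$, so every pair in $\theta\sm R_I$ lies in $J\times J$. Hence $\theta=R_{I_J}\cup\sigma$, where $\sigma$ is the restriction of $\theta$ to $J$.

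\medskip\noindent
(iii) By (i), the ideals of $S$ contained in $N$ form a chain, and each of them is either contained in $I_J$ or contains $I_J\cup J$. Since $R_{I_J}\sub R_{I_J}\cup\sigma\sub R_{I_J\cup J}$, two congruences from the list in (ii) can be incomparable only if both contain $R_N$, or both arise from the same $C(J)$.
\end{proof}

\begin{rem}
To picture $\Cong(S)$, start with the chain of Rees congruences below $R_N$. Insert $C(J)$ between each pair $R_{I_J}\subset R_{I_J\cup J}$, identifying its bottom element with $R_{I_J}$. Then place $\Cong(S/N)$ on top, identifying its bottom element with $R_N$.
\end{rem}

\section{Separated extensions}\label{sect:ext}

The aim of this section is to show that every nil pair can be enlarged to one with the separation property. Section \ref{subsect:one} deals with a single requirement from Definition \ref{defn:sep}, and Section \ref{subsect:iterate} iterates.

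\begin{defn}\label{defn:tight}
A nil pair $(S',N')$ is a \emph{tight extension} of a nil pair $(S,N)$ if
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=12mm]
\item $S$ is a subsemigroup of $S'$ with the same zero, and $S'\sm N'=S\sm N$,
\item for all $n\geq2$, if $N$ has index at most $n$, then so does $N'$,
\item every non-zero $z\in N'$ satisfies $c\leq z$ in $S'$ for some non-zero $c\in N$.
\end{enumerate}
\end{defn}

Condition (E1) gives $N'\cap S=N$ and $S'/N'\cong S/N$. A tight extension of a tight extension is tight. The union of a chain of nil pairs, each a tight extension of the earlier ones, is a tight extension of each of them.

\subsection{Adjoining one pair of elements}\label{subsect:one}

\begin{prop}\label{prop:one}
Let $(S,N)$ be a nil pair, and let $a\in N$ and $b\in S^1$ be such that $b\nleq a$. Then there is a tight extension $(S',N')$ of $(S,N)$, generated by $S$ and elements $x,y\in N'$, in which
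\[
xby=a\qquad\text{and}\qquad xsy=0\ \text{ for all $s\in S^1\sm\{b\}$.}
\]
\end{prop}

\begin{proof}
We construct $S'$ as a semigroup of partial transformations.

\pfstep{1} Let $D=\{t\in S^1:b\in tS^1\}$ be the set of left divisors of $b$. Then $1,b\in D$, and $tt'\in D$ implies $t\in D$. Since $b\nleq a$,
\begin{equation}\label{eq:Da}
D\cap S^1aS^1=\varnothing,
\end{equation}
and in particular $0\notin D$. Let $\Omega$ be the disjoint union of
\[
\Omega_0=S^1\sm\{0\}\qquad\text{and}\qquad\Omega_1=\{(p,t)\in\Omega_0\times D: pa\neq0\}.
\]
Let $s\in S^1$ act on $\Omega$ by
\[
p\cdot s=ps\ \text{ if $ps\neq0$},\qquad (p,t)\cdot s=(p,ts)\ \text{ if $ts\in D$},
\]
the action being undefined otherwise. Since left divisors of elements of $\Omega_0$ (respectively, $D$) belong to $\Omega_0$ (respectively, $D$), this is an action by partial transformations. The zero acts as the empty map, and the action is faithful, as we see by looking at the point $1\in\Omega_0$. We identify $S$ with its image.

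Define two further partial transformations by
\[
p\cdot x=(p,1)\qquad\text{and}\qquad (p,b)\cdot y=pa,\qquad\text{for all $p\in\Omega_0$ with $pa\neq0$,}
\]
both undefined elsewhere. Let $S'$ be the semigroup generated by $S\cup\{x,y\}$.

\pfstep{2} We claim that for all $s\in S^1$,
\begin{equation}\label{eq:rels}
xsx=0,\qquad ysy=0,\qquad xsy=\begin{cases}a&\text{if $s=b$}\\0&\text{otherwise.}\end{cases}
\end{equation}
The first two equations hold because $s$ preserves $\Omega_0$ and $\Omega_1$, while $x$ maps part of $\Omega_0$ into $\Omega_1$, and $y$ maps part of $\Omega_1$ into $\Omega_0$. The map $xsy$ is undefined on $\Omega_1$. It is defined at $p\in\Omega_0$ precisely when $pa\neq0$ and $s=b$, and then its value is $pa$. By \eqref{eq:Da}, the element $a$ is also undefined on $\Omega_1$. This proves the claim.

Let $N'$ be the set of all products of generators that involve $x$, $y$ or an element of $N$. This is an ideal of $S'$, and $S'=N'\cup S$. Applying \eqref{eq:rels} repeatedly, we find that every element of $N'\sm N$ has one of the forms
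\begin{equation}\label{eq:forms}
sxt,\qquad syt,\qquad sytxr\qquad(r,s,t\in S^1).
\end{equation}
No map of these forms sends the point $1$ into $\Omega_0$, whereas every non-zero element of $S$ does. Hence $N'\cap S=N$, and (E1) holds.

\pfstep{3} We now show that $N'$ is nil, and that (E2) holds. By \eqref{eq:rels}, elements of the first two forms in \eqref{eq:forms} have square $0$, and so does $z=sytxr$ unless $rs=b$. If $rs=b$, then for all $n\geq1$,
\[
z^n=s\cdot y(ta)^{n-1}t\cdot xr.
\]
The map $y(ta)^{n-1}t$ can be defined only at points $(p,b)$, and its value there would be
\[
pa(ta)^{n-1}t=p(at)^n.
\]
So $z^n=0$ whenever $(at)^n=0$. Since $at\in N$, both assertions follow.

\pfstep{4} It remains to check (E3). Let $z\in N'$ be defined at some $\omega\in\Omega$. There is $\alpha\in(S')^1$ with $1\cdot\alpha=\omega$: take $\alpha=p$ if $\omega=p$, and $\alpha=pxt$ if $\omega=(p,t)$. There is also $\beta\in(S')^1$ sending $\omega\cdot z$ into $\Omega_0$: take $\beta=1$ if $\omega\cdot z\in\Omega_0$, and $\beta=t''y$ if $\omega\cdot z=(p',t')$ and $t't''=b$. The element $\alpha z\beta$ of $N'$ then sends $1$ into $\Omega_0$. So it is non-zero, and it has none of the forms \eqref{eq:forms}. Therefore it belongs to $N$.
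\end{proof}

\subsection{Iteration}\label{subsect:iterate}

\begin{thm}\label{thm:closure}
Every nil pair $(S,N)$ has a tight extension $(S^*,N^*)$ that satisfies $\Sep(S^*,N^*)$ and has $|S^*|\leq\max(|S|,\aleph_0)$.
\end{thm}

\begin{proof}
Put $\kappa=\max(|S|,\aleph_0)$. We define a sequence of tight extensions $(S_k,N_k)$, each of size at most $\kappa$, beginning with $(S_0,N_0)=(S,N)$.

Given $(S_k,N_k)$, list the pairs $(a,b)\in N_k\times S_k^1$ in a sequence of length at most $\kappa$, and treat them in turn. If $b\nleq a$ in the semigroup constructed so far, apply Proposition \ref{prop:one} to that semigroup; otherwise do nothing. Take unions at limit stages, and let $(S_{k+1},N_{k+1})$ be the final result. Let $(S^*,N^*)$ be the union of all the $(S_k,N_k)$. This is a tight extension of $(S,N)$ of size at most $\kappa$.

Now let $a$, $b$ and $F$ be as in Definition \ref{defn:sep}, for the pair $(S^*,N^*)$. They all lie in $S_k^1$ for some $k$. Since $b\nleq a$ in $S^*$, we also had $b\nleq a$ when $(a,b)$ was treated during the construction of $S_{k+1}$. The elements $x,y$ adjoined at that point are as required.
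\end{proof}

Here is a first application.

\begin{cor}
Every nil semigroup embeds in a nil $\Delta$-semigroup, and any bound $n\geq2$ on the index can be preserved.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:closure} with $S=N$. Then $S^*=N^*$, and this semigroup is $\J$-trivial by Lemma \ref{lem:nil}. Now apply Theorem \ref{thm:stack}(iii).
\end{proof}

\section{T2R semigroups}\label{sect:T2R}

Throughout this section, $\{u,v\}$ is a two-element right zero semigroup, so that $uu=vu=u$ and $uv=vv=v$. By a \emph{right zero pair} we mean a nil pair $(S,N)$ with $N\neq\{0\}$ and $S\sm N=\{u,v\}$. Thus a T2R semigroup is a $\Delta$-semigroup $S$ belonging to a right zero pair. Everything below has a dual for T2L semigroups.

\subsection{Green's relations}

\begin{lemma}\label{lem:Green}
Let $(S,N)$ be a right zero pair, and let $b,c\in N\sm\{0\}$ be $\J$-related.
\begin{enumerate}
\item If $b\in\{u,v\}S$, then $uc=vc=c$.
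\item If $b\neq c$, then $\{b,c\}=\{bu,bv\}$. So every $\J$-class in $N$ has at most two elements.
\item If $J$ is a two-element $\J$-class in $N$, then $C(J)=\{\Delta_J,\nabla_J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=sbt$ and $b=s'ct'$. By Lemma \ref{lem:nil}, we have $s,t,s',t'\in\{1,u,v\}$. Note that $u$ and $v$ are left identities for the right ideal $\{u,v\}S$.

\medskip\noindent
(i) Here $c=sbt=bt\in\{u,v\}S$.

\medskip\noindent
(ii) If $s\neq1$, then $c\in\{u,v\}S$, and so $sb=b$ by (i). Thus $c=bt$ in all cases, and similarly $b=ct'$. Since $b\neq c$, we have $t,t'\in\{u,v\}$, and $b=btt'=bt'$. So $t\neq t'$, and the claim follows.

\medskip\noindent
(iii) Write $J=\{bu,bv\}$, and let $s\in S$. The elements $sbu$ and $sbv$ are $\R$-related, so both lie in $J$ or both lie in $I_J$. The elements $bus$ and $bvs$ are equal if $s\in\{u,v\}$, and both lie in $I_J$ if $s\in N$, by Lemma \ref{lem:nil}. Hence $R_{I_J}\cup\nabla_J$ is a congruence.
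\end{proof}

\subsection{Existence and embeddings}

We can now prove the main result of the paper.

\begin{thm}\label{thm:T2R}
Let $(S,N)$ be a right zero pair, and let $(S^*,N^*)$ be as in Theorem \ref{thm:closure}.
\begin{enumerate}
\item $S^*$ is a T2R semigroup containing $S$.
\item The congruences on $S^*$ are the $R_I$ for ideals $I\sub N^*$, the $R_{I_J}\cup\nabla_J$ for two-element $\J$-classes $J\sub N^*$, and the two further congruences $R_{N^*}\cup\nabla_{\{u,v\}}$ and $\nabla_{S^*}$.
\item If $N$ has index at most $2$, then $S^*$ is exponential.
\end{enumerate}
\end{thm}

\begin{proof}
By (E1), $(S^*,N^*)$ is a right zero pair, and $S^*/N^*$ is $\{u,v\}$ with a zero adjoined. A congruence on this quotient that identifies $u$ or $v$ with $0$ is universal, so $\Cong(S^*/N^*)$ is a three-element chain. By Lemma \ref{lem:Green}, each $C(J)$ is a chain with $|J|\leq2$ elements. Parts (i) and (ii) now follow from Theorem \ref{thm:stack}.

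For (iii), note that $N^*$ has index at most $2$, by (E2). Let $p,q\in S^*$ and $n\geq2$. If $p$ or $q$ lies in $N^*$, then $(pq)^n=0=p^nq^n$. Otherwise $(pq)^n=q=p^nq^n$.
\end{proof}

\begin{cor}\label{cor:many}
Every nil semigroup embeds in a T2R semigroup, and every semigroup with zero satisfying $z^2=0$ embeds in an exponential T2R semigroup. There are $2^{\aleph_0}$ pairwise non-isomorphic countable exponential T2R semigroups.
\end{cor}

\begin{proof}
Let $N$ be a nil semigroup, which we may assume is non-zero. Adjoin $\{u,v\}$ to $N$, declaring all products of $u$ or $v$ with elements of $N$ to be $0$. This gives a right zero pair, and Theorem \ref{thm:T2R} yields the first two assertions.

For the third, let $w_n$ be the prefix of length $n$ of an infinite square-free word on three letters (see \cite[Chapter 2]{Lothaire}), and let $d,e$ be two more letters. For a non-empty set $X$ of positive integers, let $N_X$ be the Rees quotient of the free semigroup on these five letters whose non-zero elements are the non-empty factors of the words $dw_ne$, $n\in X$. All these factors are square-free, so $N_X$ satisfies $z^2=0$.

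Distinct sets $X$ give distinct congruences on the free semigroup, and only countably many of these have a quotient of any given isomorphism type. So the $N_X$ realise $2^{\aleph_0}$ isomorphism types. Each embeds in a countable exponential T2R semigroup, and a countable semigroup has only countably many finitely generated subsemigroups.
\end{proof}

\subsection{The lattice of a countable example}

The smallest input to Theorem \ref{thm:T2R} is $S=\{u,v,m,0\}$, where every product involving $m$ is $0$. In this case we can identify the lattice completely. Let $\eta_{1,2}$ be the chain obtained by partitioning $\mathbb Q$ into two dense sets, and replacing each point of one of them by a two-element chain. By a back-and-forth argument, its order type does not depend on the partition. We use $+$ for ordinal sums, and $\mathbf2$ for the two-element chain.

\begin{prop}
For $S=\{u,v,m,0\}$ as above, $\Cong(S^*)$ is isomorphic to the lattice of non-empty down-sets of the chain $\mathbf2+\eta_{1,2}+\mathbf2$.
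\end{prop}

\begin{proof}
By (E3) and Lemma \ref{lem:Green}(ii), the least non-zero $\J$-class is $\{m\}$. There is no greatest $\J$-class in $N^*$, because separation with $b=1$ writes any non-zero $a\in N^*$ as a product of two elements of $N^*$, and Lemma \ref{lem:nil} applies.

Suppose $0\neq a<b$ in $N^*$, and write $a=xby$ with $x,y\in N^*$. By separation, there are $y_1,y_2,y_3,y_4\in N^*$ such that
\[
y_1uy_2=y,\quad y_1vy_2=0\qquad\text{and}\qquad y_3y_4=y,\quad y_3uy_4=y_3vy_4=0.
\]
Put $z=by_1u$ and $z'=by_3$. Both lie strictly between $a$ and $b$, by Lemma \ref{lem:nil}. Since $xzy_2=a$ and $xzvy_2=0$, the $\R$-related elements $z$ and $zv$ are distinct, so the $\J$-class of $z$ has two elements. Similarly $z'\notin\{z'u,z'v\}$, so the $\J$-class of $z'$ is a singleton.

Thus the $\J$-classes in $N^*$ above $\{m\}$ form a countable dense chain without endpoints, in which both sizes occur densely. By Theorem \ref{thm:T2R}(ii), the principal congruences are, in increasing order:
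\begin{itemize}
\item $\Delta_{S^*}$ and $R_{\{0,m\}}$,
\item $|J|$ congruences for each of these classes $J$,
\item $(u,v)^\sharp$ and $\nabla_{S^*}$.
\end{itemize}
They form a chain of type $\mathbf2+\eta_{1,2}+\mathbf2$, and the congruences on $S^*$ correspond to its non-empty down-sets by taking unions.
\end{proof}

\subsection{Necessary conditions}

The example just described is not finitely generated, and has $2^{\aleph_0}$ congruences. Neither feature can be avoided. For related restrictions, see \cite{Nagy2013}.

\begin{prop}\label{prop:nec}
Let $S=N\cup\{u,v\}$ be a T2R semigroup. Then $N$ contains no greatest $\J$-class, $N=N^2$, and $S$ is not finitely generated. The principal ideals of $S$ contain a chain isomorphic to $\mathbb Q$, and $|\Cong(S)|\geq2^{\aleph_0}$.
\end{prop}

\begin{proof}
Let $c\in N\sm\{0\}$. By Lemma \ref{lem:forced}, there are $x,y\in S^1$ and a unique $w\in\{u,v\}$ with $c\leq xwy$. If $y\notin N$, then $xuy$ and $xvy$ would be $\R$-related, so $y\in N$. If $x\in N$, then $xwy<y$ by Lemma \ref{lem:nil}. If $x\notin N$, then $xwy=wy$ and $uy\neq vy$, so $xwy<y$ by Lemma \ref{lem:Green}(i). In either case $c<y$, and the first assertion follows. If $S$ were finitely generated, then the largest of its generators from $N$ would lie in a greatest $\J$-class of $N$.

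Next, choose $c=c_0<c_1<\cdots<c_9$ in $N$. The set $\{1,u,v\}c_9\{1,u,v\}$ has at most nine elements, so some $c_i$ equals $sc_9t$ with $s\in N$ or $t\in N$. Then $c_i$ lies in the ideal $N^2$, and hence so does $c$.

Finally, factorise $c$ into two elements of $N$, then factorise each factor, and so on. The left partial products form a family $(d_r)$, indexed by the dyadic rationals in $(0,1)$, with $c\in d_rN$, and with $d_{r'}\in d_rN$ whenever $r<r'$. By Lemma \ref{lem:nil} these elements form a dense chain under $<$. Its cuts give $2^{\aleph_0}$ ideals, and hence as many Rees congruences.
\end{proof}

\section{Other simple complements}\label{sect:tops}

It is natural to ask whether the construction gives $\Delta$-semigroups when $\{u,v\}$ is replaced by a group. Theorems \ref{thm:stack} and \ref{thm:closure} still apply, but the lattices $C(J)$ need no longer be chains. We now show that for finite groups no other construction can succeed either.

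\begin{prop}\label{prop:group}
Let $(S,N)$ be a nil pair with $N\neq\{0\}$, and suppose $G=S\sm N$ is a non-trivial finite subgroup of $S$. Then $S$ is not a $\Delta$-semigroup.
\end{prop}

\begin{proof}
Suppose that it is, and let $e$ be the identity of $G$. Since $S/N$ is a $\Delta$-semigroup, the normal subgroups of $G$ form a chain. Let $M$ be the least non-trivial one, and fix $g\in M\sm\{e\}$.

\pfstep{1} We claim that for every non-zero $c\in N$ there are $t_1\in Ne$, $t_2\in eN$ and $h\in\{g,g^{-1}\}$ such that
\begin{equation}\label{eq:t1t2}
c\leq t_1t_2\qquad\text{and}\qquad t_1ht_2<t_1t_2.
\end{equation}
Take $x,y$ from Lemma \ref{lem:forced}, applied to the pair $(e,g)$. Put $(t_1,h,t_2)=(xe,g,ey)$ if $c\leq xey$, and $(t_1,h,t_2)=(xg,g^{-1},ey)$ otherwise. Since any two elements of $S$ are comparable, \eqref{eq:t1t2} holds. If $t_1$ or $t_2$ belonged to $G$, then $t_1ht_2$ and $t_1t_2$ would be $\J$-related. So both belong to $N$.

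\pfstep{2} We reduce to the case in which $e$ is the identity of $S$. The non-zero elements $t_1=t_1e$ and $t_2=et_2$ from Step 1 are comparable. If $t_1=\alpha t_2\beta$, then $t_1=\alpha\cdot et_2\beta e$; and if $t_2=\alpha t_1\beta$, then $t_2=e\alpha t_1e\cdot\beta$. In either case $eNe\neq\{0\}$.

For any congruence $\sigma$ on $eSe$, the congruence $\sigma^\sharp$ on $S$ restricts to $\sigma$, as we see by multiplying a sequence of transitions on both sides by $e$. So $eSe=eNe\cup G$ is also a $\Delta$-semigroup, and we may replace $S$ by it.

\pfstep{3} We claim that every non-zero $w\in N$ satisfies
\begin{equation}\label{eq:orbits}
Gw\sub wG\qquad\text{or}\qquad wG\sub Gw.
\end{equation}
By Lemma \ref{lem:nil}, the $\J$-class of $w$ is $J=GwG$, and multiplication on either side by an element of $N$ sends $J$ into $I_J$. It follows that the partitions of $J$ into left $G$-orbits and into right $G$-orbits both belong to $C(J)$. The resulting congruences are comparable, and this gives \eqref{eq:orbits}.

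\pfstep{4} Let $z$ be the element $t_2$ from any one instance of \eqref{eq:t1t2}. Then $z\neq0$, and $M$ does not fix $z$. By the choice of $M$, the group $G$ acts faithfully on the orbit $Gz$.

Now take a fresh instance of \eqref{eq:t1t2}, with $c=z$, and put $a=t_1t_2$. Write $z=xay$ and $t_1ht_2=sas'$, where $x,y,s,s'\in S$. Since $sas'<a$, at least one of $s,s'$ belongs to $N$. So the element
\[
z_n=xs^na(s')^ny
\]
is $0$ for large $n$. We obtain a contradiction by showing that $z_n\in Gz$ for all $n\geq0$.

We have $z_0=z$. Suppose $z_n\in Gz$, and put $w=xs^nt_1$ and $w'=t_2(s')^ny$. Then $w\in N\sm\{0\}$, and
\[
z_n=ww'\qquad\text{and}\qquad z_{n+1}=whw'.
\]
So it suffices to show that $wG\sub Gw$. By \eqref{eq:orbits}, we may assume that $Gw\sub wG$. Any $\gamma\in G$ with $\gamma w=w$ then fixes $wG$ pointwise, hence also $Gw$, and hence also $Gww'=Gz$. By faithfulness, $\gamma=e$. Thus $|Gw|=|G|\geq|wG|$, and since $G$ is finite, $Gw=wG$.
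\end{proof}

\begin{thm}\label{thm:tops}
Let $T$ be a finite simple semigroup. There is a $\Delta$-semigroup that is the disjoint union of a non-zero nil ideal and a subsemigroup isomorphic to $T$ if and only if $T$ is trivial or a two-element left or right zero semigroup.
\end{thm}

\begin{proof}
For trivial $T$, take the monoid $\{1,m,0\}$ with $m^2=0$. The other two cases are given by Theorem \ref{thm:T2R} and its dual.

Conversely, suppose $S=N\cup T$ is such a $\Delta$-semigroup. Then $S/N$ is a $\Delta$-semigroup, and hence so is $T$. By the Rees Theorem, $T$ is a Rees matrix semigroup over a finite group $G$, with index sets $I$ and $\Lambda$ say. Its quotient $B=I\times\Lambda$ is a rectangular band, whose congruence lattice is $\Eq(I)\times\Eq(\Lambda)$. This is a chain only if $|B|\leq2$, and then $T\cong G\times B$. The kernels of the two projections are comparable, so $G$ or $B$ is trivial. Proposition \ref{prop:group} rules out the case in which $G$ is non-trivial, so $T\cong B$.
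\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:group} uses finiteness only to obtain the subgroup $M$, and in the final comparison of orbit sizes. We do not know whether an infinite group can be the complement of a non-zero nil ideal in a $\Delta$-semigroup.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Byleen}
K.~Byleen. Embedding any countable semigroup in a 2-generated congruence-free semigroup. \emph{Semigroup Forum}, 41:145--153, 1990.

\bibitem{ER}
J.~East and N.~Ru\v{s}kuc. Congruence lattices of ideals in categories and (partial) semigroups. \texttt{arXiv:2001.01909}, 2020.

\bibitem{Howie}
J.~M. Howie. \emph{Fundamentals of semigroup theory}. Oxford University Press, 1995.

\bibitem{Lothaire}
M.~Lothaire. \emph{Combinatorics on words}. Addison-Wesley, 1983.

\bibitem{Malcev}
A.~I. Mal'cev. Symmetric groupoids (Russian). \emph{Mat. Sbornik N.S.}, 31(73):136--151, 1952.

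\bibitem{Maltcev}
V.~Maltcev. Finite semigroups embed in finitely presented congruence-free monoids. \texttt{arXiv:1301.5336}, 2013.

\bibitem{Nagy1990}
A.~Nagy. Weakly exponential $\Delta$-semigroups. \emph{Semigroup Forum}, 40:297--313, 1990.

\bibitem{NagyBook}
A.~Nagy. \emph{Special classes of semigroups}. Kluwer, Dordrecht, 2001.

\bibitem{Nagy2013}
A.~Nagy. Notes on a problem on weakly exponential $\Delta$-semigroups. \texttt{arXiv:1305.5427}, 2013.

\bibitem{NJ}
A.~Nagy and P.~R. Jones. Permutative semigroups whose congruences form a chain. \emph{Semigroup Forum}, 69:446--456, 2004.

\bibitem{Popovich}
A.~L. Popovich. Representation of distributive algebraic spatial lattices by congruence lattices of semigroups and groupoids. \emph{Sib. \`Elektron. Mat. Izv.}, 12:818--831, 2015.

\bibitem{PR}
A.~L. Popovich and V.~B. Repnitskii. On the representation of lattices by congruence lattices of semigroups. \emph{Trudy Inst. Mat. i Mekh. UrO RAN}, 16(2):199--208, 2010.

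\bibitem{Schein}
B.~M. Schein. Commutative semigroups where congruences form a chain. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 17:523--527, 1969.

\bibitem{Tamura}
T.~Tamura. Commutative semigroups whose lattice of congruences is a chain. \emph{Bull. Soc. Math. France}, 97:369--380, 1969.

\bibitem{Trotter}
P.~G. Trotter. Exponential $\Delta$-semigroups. \emph{Semigroup Forum}, 12:313--331, 1976.

\end{thebibliography}

\end{document}
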